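\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathfrak F}
\newcommand{\sA}{\mathscr A}
\newcommand{\eps}{\varepsilon}
\newcommand{\UST}{\mathsf{UST}}
\newcommand{\Ceff}{\mathscr C_{\mathrm{eff}}}
\newcommand{\CeffF}{\mathscr C_{\mathrm{eff}}^{\mathrm F}}
\newcommand{\lra}{\leftrightarrow}

\title{\textsc{Crossing Flows and the Free Spanning Forest of a Plane Graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Hutchcroft and Nachmias that, in a proper plane network with bounded degrees and conductances, the free uniform spanning forest is almost surely a single tree. The proof uses neither circle packing nor the dual forest. It rests on Kirchhoff's formula, the parallelogram law, and the fact that two paths whose endpoints alternate around a face must meet. It requires only that the total conductance at each vertex be bounded.
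\end{abstract}

\section{Introduction}

The \textbf{free uniform spanning forest (FUSF)} of an infinite, connected, locally finite graph is the limit in law of the uniform spanning trees of finite subgraphs that increase to the whole graph. If the exterior of each subgraph is instead collapsed to one vertex, the limit is the \textbf{wired uniform spanning forest (WUSF)}. Connectivity can be lost in either limit. Pemantle \cite{Pem} showed that on $\Z^d$ this happens exactly when $d\geq5$, and Benjamini, Lyons, Peres and Schramm \cite{BLPS} determined when it happens for the WUSF of an arbitrary graph. The free forest has proved harder to study: only recently did Li and Yu \cite{LY} show that its number of components is always deterministic.

A \textbf{proper plane graph} is a connected graph drawn in the plane without crossings, in such a way that each compact set meets only finitely many edges. Question 15.2 of \cite{BLPS} asks whether the FUSF of such a graph is almost surely (a.s.) connected when the degrees are bounded. After partial results in \cite{BLPS,LMS}, a positive answer was given by Hutchcroft and Nachmias \cite{HN}.

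The purpose of this paper is to give a simple proof of their theorem. A \textbf{network} is a connected, locally finite graph $G=(V,E)$ in which each edge $e$ has a \textbf{conductance} $c(e)\in(0,\infty)$. We write $c(v)$ for the sum of the conductances of the edges at the vertex $v$.

\begin{thm}\label{T:main}
Let $G$ be a proper plane network with $\sup_{v\in V}c(v)<\infty$. Then the free uniform spanning forest of $G$ is a.s.\ connected.
\end{thm}

The hypothesis holds if the degrees and the edge conductances are bounded above, so Theorem~\ref{T:main} contains \cite[Theorem 1.1]{HN}. Nothing is assumed about the faces, which may be infinite. By duality we also obtain the following statement, which contains \cite[Theorem 1.2]{HN}. An infinite tree is \textbf{one-ended} if it has no bi-infinite simple path.

\begin{thm}\label{T:dual}
Let $G$ be an infinite proper plane network with locally finite dual, and suppose that the sum of $1/c(e)$ around a face is bounded uniformly over the faces. Then a.s.\ all components of the wired uniform spanning forest of $G$ are one-ended.
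\end{thm}

The proof in \cite{HN} starts from the dual statement. The network is made simple, stripped of its finite appendages and triangulated, and is then circle packed by means of the He--Schramm theorem. One explores a leftmost and a rightmost path in the wired forest and estimates the resistance between them using the Ring Lemma, treating parabolic and hyperbolic packings separately. A further argument deals with infinite faces. Nachmias \cite[Chapter 7]{Nach} presents the circle packing proof for transient, one-ended, bounded degree simple triangulations. We know of no other proof.

Our argument stays with the free forest and the original graph. Let $x$ and $y$ be adjacent, and suppose that the tree containing $y$ avoids $x$. When this tree is removed from $G$, it leaves behind a hole, which lies in a single face of the component of $x$. We show that \emph{the distant part of the boundary of a face is at large resistance from any given vertex}. Indeed, if the resistance stayed bounded, then nearly optimal flows to successive stretches of the boundary would be close to one another, by convexity. Their differences would be flows of small energy that are forced to cross, and this is impossible. Kirchhoff's formula then says that, once a large piece of the tree has been revealed, the edge from $x$ to $y$ is very unlikely to be absent.

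Several ingredients come from earlier work. The plan of revealing part of the forest and applying Kirchhoff's formula to one unrevealed edge is that of \cite{HN}, and effective conductances were tracked during the exploration of a component by Morris \cite{Morris} and by Lyons, Morris and Schramm \cite{LMS}. That crossing flows cannot both have small energy is a standard principle of discrete extremal length; see \cite{Duffin,Schramm,Cannon}. Carmesin and Georgakopoulos \cite{CG} used planar flows in place of circle packing for a different problem, the construction of harmonic Dirichlet functions. What we add is the reduction of Theorem~\ref{T:main} to a deterministic statement about one face, Proposition~\ref{P:face}, and the proof of that statement by convexity.

\subsection*{Organisation}
Section~\ref{S:background} collects textbook material, and includes proofs of two standard lemmas for completeness. Section~\ref{S:proof} contains the new argument. We discuss its scope in Section~\ref{S:remarks}.

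\section{Background and definitions}\label{S:background}

\subsection{Notation}
Multiple edges are allowed. Loops lie in no spanning tree and are discarded. We write $G[B]$ for the subnetwork induced by a set of vertices $B$, and $G-K$ for the subnetwork obtained by deleting a set of edges $K$. Subnetworks need not be connected. An oriented edge $e$ has tail $e^-$, head $e^+$ and reversal $-e$. The facts quoted in the next two subsections can be found in Chapters 2, 4 and 10 of \cite{LP}.

\subsection{Uniform spanning forests}
For a finite network $H$, the measure $\UST_H$ selects a spanning tree $T$ with probability proportional to $\prod_{e\in T}c(e)$. It has the \textbf{spatial Markov property}: if $K$ is a set of edges and the event $\{T\cap K=\omega\}$ has positive probability, then conditionally on this event $T\setminus\omega$ is the uniform spanning tree of the network obtained by contracting $\omega$ and deleting $K\setminus\omega$.

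An \textbf{exhaustion} of $G$ is an increasing sequence of finite, connected, induced subnetworks $G_n=(V_n,E_n)$ whose union is $G$. The FUSF of $G$ is the random forest $\F$ such that
\begin{equation}\label{eq:limit}
\P(\F\cap K=\omega)=\lim_{m\to\infty}\UST_{G_m}(T\cap K=\omega)
\end{equation}
for all finite sets of edges $\omega\subseteq K$.

\subsection{Flows and effective conductances}
In this paper a \textbf{flow} is a \emph{finitely supported} real function $\theta$ on oriented edges with $\theta(-e)=-\theta(e)$. Its \textbf{divergence} at $v$ is $\sum_{e^-=v}\theta(e)$, and its \textbf{energy} is $\|\theta\|^2=\sum_{e\in E}\theta(e)^2/c(e)$. Given disjoint sets of vertices $X$ and $Y$, we call $\theta$ a \textbf{unit flow from $X$ to $Y$} if its divergence is $\mu-\nu$ for some probability measures $\mu$ on $X$ and $\nu$ on $Y$.

Let $S$ be a set of vertices of a finite subnetwork $H$, and let $x$ be a vertex of $H$ outside $S$. The principles of Dirichlet and Thomson express the \textbf{effective conductance} between $x$ and $S$ as
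\begin{align}
\Ceff(x\lra S;H)&=\min\Big\{\sum_{e\in E(H)}c(e)\big(h(e^+)-h(e^-)\big)^2:\ 0\leq h\leq1,\ h(x)=0,\ h|_S=1\Big\}\label{eq:Dirichlet}\\
&=\big(\inf\big\{\|\theta\|^2:\theta\text{ a unit flow from $x$ to $S$ in $H$}\big\}\big)^{-1},\nonumber
\end{align}
where $\inf\emptyset=\infty$. For a possibly infinite $H$, the \textbf{free effective conductance} $\CeffF(x\lra S;H)$ is the supremum of $\Ceff(x\lra S\cap V(H');H')$ over the finite subnetworks $H'$ of $H$ containing $x$. Since flows are finitely supported,
\begin{equation}\label{eq:Thomson}
\CeffF(x\lra S;H)^{-1}=\inf\big\{\|\theta\|^2:\theta\text{ a unit flow from $x$ to $S$ in $H$}\big\}.
\end{equation}
The free effective conductance is increasing in $S$. It is also subadditive in $S$, as one sees by taking the maximum of two minimisers in \eqref{eq:Dirichlet}.

If $e$ joins $x$ and $y$ in a finite network $H$, then \textbf{Kirchhoff's formula} states that $\UST_H(e\in T)=c(e)/\Ceff(x\lra y;H)$. The denominator equals $c(e)+\Ceff(x\lra y;H-e)$, and so
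\begin{equation}\label{eq:Kirchhoff}
\UST_H(e\notin T)\leq \frac{\Ceff(x\lra y;H-e)}{c(e)}.
\end{equation}

We will use the usual decomposition of a flow into paths in the following form.

\begin{lem}[Flows as random paths]\label{L:paths}
Let $\theta$ be a unit flow from $X$ to $Y$ in a network with $c(v)\leq M$ for all $v$. Then there is a random path $\Gamma$ from $X$ to $Y$ such that
\[\sum_v\P(v\in\Gamma)^2\leq 2M\|\theta\|^2.\]
\end{lem}

\begin{proof}
As long as the flow is positive all the way around some oriented cycle, subtract from the edges of that cycle the least value it takes there. When no such cycle remains, start at a vertex of positive divergence and follow edges of positive flow for as long as possible. This gives a simple path ending at a vertex of negative divergence. Subtract the largest multiple of this path that reverses the sign of neither the flow on an edge nor the divergence at a vertex, and repeat until the divergence vanishes. Every step reduces the support of the flow or of its divergence, so the procedure terminates.

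The multiples of paths that were subtracted sum to $1$, and define a random path $\Gamma$ from $X$ to $Y$ with $\P(e\in\Gamma)\leq|\theta(e)|$ for every edge $e$. By Cauchy--Schwarz,
\[\P(v\in\Gamma)^2\leq\Big(\sum_{e\ni v}|\theta(e)|\Big)^2\leq c(v)\sum_{e\ni v}\frac{\theta(e)^2}{c(e)}.\]
Summing over $v$ counts each edge twice, and gives the claim.
\end{proof}

\subsection{Plane graphs and their faces}
A \textbf{face} of a proper plane graph is a component of the complement of the drawing. A \textbf{facial walk} is an orbit of the permutation of oriented edges that sends $e$ to the sharpest left turn at $e^+$, that is, to the edge following $-e$ clockwise around $e^+$. In a finite connected plane graph, each face is a disc (on the sphere) whose boundary is traced by a single facial walk; see e.g.\ \cite{MT}. We need the following consequence for infinite graphs.

\begin{lem}[The boundary of a face]\label{L:face}
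Let $S$ be the set of vertices on the boundary of a face $U$ of a proper plane graph $H$. If $S$ is infinite, then it can be listed as $\langle v_k\rangle_{k\in\Z}$, with each vertex appearing finitely often, so that for all $i<j<k<l$,
\begin{equation}\label{eq:cross}
\text{every path in $H$ from $v_i$ to $v_k$ shares a vertex with every path in $H$ from $v_j$ to $v_l$.}
\end{equation}
\end{lem}

\begin{proof}
We first check that any two oriented edges $a,b$ with $U$ on their left lie in the same facial walk. Join their left sides by an arc $\alpha$ through $U$, and complete $\alpha$ to a Jordan curve using an arc in the drawing of $H$. By properness, the edges meeting the closed disc $D$ bounded by this curve all lie in a finite connected subgraph $H'$. In the finite plane graph $H'\cup\alpha$, consider the facial walk along the inner side of $\alpha$. It uses $\alpha$ once and stays in $D$, where $H'$ and $H$ agree. The rest of it therefore follows a facial walk of $H$ between $a$ and $b$.

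Thus $U$ is bounded by a single facial walk $\langle e_k\rangle_{k\in\Z}$, and we put $v_k=e_k^-$. Since $S$ is infinite the oriented edges $e_k$ are distinct, so each vertex $v$ appears at most $\deg(v)$ times.

Suppose that two disjoint paths violate \eqref{eq:cross}. Take a finite connected subgraph containing both paths and all the edges at $v_i,v_{i+1},\ldots,v_l$, so that $e_i,\ldots,e_l$ are consecutive along one of its faces. Inside that face draw a wheel with four spokes, and join its four rim vertices in order to $v_i,v_j,v_k,v_l$ without crossings. Together with the two paths, this gives a plane drawing of a subdivision of $K_5$, which is impossible.
\end{proof}

\section{Connectivity of the FUSF}\label{S:proof}

\subsection{The resistance to the far part of a face}

\begin{prop}\label{P:face}
Let $H$ be a proper plane network with $c(v)\leq M$ for all $v$, let $S$ be the set of vertices on the boundary of a face of $H$, and let $x$ be a vertex of $H$. Then for every $\eps>0$ there is a finite set of vertices $W\ni x$ such that
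\[\CeffF(x\lra S\setminus W;H)\leq\eps.\]
\end{prop}

\begin{proof}
If $S$ is finite, take $W=S\cup\{x\}$. Otherwise, list $S$ as in Lemma~\ref{L:face} and let $S_n=\{v_k:k\geq n\}$. These sets decrease to the empty set, and we consider only $n$ large enough that $x\notin S_n$. It suffices to show that $\CeffF(x\lra S_n;H)\to0$: the same then holds for the reversed list, and by subadditivity we may take $W=\{x\}\cup\{v_k:|k|<n\}$ with $n$ large.

Let $\Theta_n$ be the convex set of unit flows from $x$ to $S_n$. These sets decrease, so $R_n=\inf\{\|\theta\|^2:\theta\in\Theta_n\}$ increases to a limit $R$. By \eqref{eq:Thomson}, we must show that $R=\infty$.

Suppose that $R<\infty$. Let $\delta=1/(17M)$ and choose $n_1$ with $R_{n_1}\geq R-\delta$. For $i=1,2,3,4$ in turn, choose $\theta_i\in\Theta_{n_i}$ with $\|\theta_i\|^2\leq R+\delta$, let $X_i$ be the finite set on which its divergence is negative, and choose $n_{i+1}>n_i$ so that $S_{n_{i+1}}$ is disjoint from $X_i$. The sets $X_i$ are then disjoint, and
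\begin{equation}\label{eq:order}
X_i\subseteq\{v_k:n_i\leq k<n_{i+1}\}.
\end{equation}
The average of any two of the four flows lies in $\Theta_{n_1}$, so the parallelogram law gives
\[
\|\theta_i-\theta_j\|^2=2\|\theta_i\|^2+2\|\theta_j\|^2-4\Big\|\frac{\theta_i+\theta_j}{2}\Big\|^2\leq4(R+\delta)-4(R-\delta)=8\delta.
\]
In a difference of two of the flows, the sources at $x$ cancel. Thus $\theta_3-\theta_1$ is a unit flow from $X_1$ to $X_3$, and $\theta_4-\theta_2$ is a unit flow from $X_2$ to $X_4$. Let $\Gamma$ and $\Gamma'$ be independent random paths obtained from these two flows by Lemma~\ref{L:paths}. By \eqref{eq:order} and \eqref{eq:cross} they always share a vertex, and hence, by Cauchy--Schwarz,
\[
1\leq\sum_v\P(v\in\Gamma)\,\P(v\in\Gamma')\leq2M\,\|\theta_3-\theta_1\|\,\|\theta_4-\theta_2\|\leq16M\delta<1.
\]
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

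Let $\F$ be the FUSF of $G$, and fix an edge $e$ with endpoints $x$ and $y$. Since $G$ is connected and has countably many edges, it suffices to show that $x$ and $y$ are a.s.\ connected in $\F$.

Fix $\eps>0$ and an exhaustion $G_n=(V_n,E_n)$ with $e\in E_1$. Let $t_n$ be the component of $y$ in the finite forest $(\F\cap E_n)\setminus\{e\}$, let $A_n$ be its set of vertices, and let $K_n$ be the set of edges in $E_n\setminus\{e\}$ that have an endpoint in $A_n$. Thus $K_n$ is the set of edges that one examines in order to find $t_n$. Define the event
\[
\sA_n=\big\{x\notin A_n\ \text{ and }\ \CeffF(x\lra A_n;\,G-K_n-e)\leq\eps\big\},
\]
which is determined by $t_n$.

\medskip
\noindent\textbf{Step 1.} \emph{For every $n$ we have $\P(e\notin\F,\ \sA_n)\leq\eps/c(e)$.}

\smallskip
Let $t$ be a value of $t_n$ that has positive probability and for which $\sA_n$ holds. Let $\omega$ be its set of edges, and let $A$ and $K$ be the corresponding values of $A_n$ and $K_n$. Then
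\[\{t_n=t\}=\{\F\cap K=\omega\}.\]
Contracting $\omega$ and deleting $K\setminus\omega$ amounts to deleting $K$ and merging $A$ into one vertex. This vertex contains $y$ and is distinct from $x$. By the spatial Markov property and \eqref{eq:Kirchhoff}, for all large $m$,
\[
\UST_{G_m}(e\notin T\mid T\cap K=\omega)\leq\frac{\Ceff(x\lra A;\,G_m-K-e)}{c(e)}\leq\frac{\eps}{c(e)}.
\]
Letting $m\to\infty$ and using \eqref{eq:limit}, we get $\P(e\notin\F\mid t_n=t)\leq\eps/c(e)$. Multiplying by $\P(t_n=t)$ and summing over $t$ completes the step.

\medskip
\noindent\textbf{Step 2.} \emph{If $x$ and $y$ are not connected in $\F$, then $e\notin\F$ and $\sA_n$ holds for all large $n$.}

\smallskip
Clearly $e\notin\F$, so the sets $A_n$ increase to the vertex set $A_\infty$ of the component of $y$ in $\F$, which does not contain $x$. Let $B$ be the vertex set of the component of $x$ in $G[V\setminus A_\infty]$. Every edge leaving $B$ ends in $A_\infty$. Since $A_\infty$ is connected, it lies in a single face of the proper plane network $G[B]$, as do the interiors of all the edges leaving $B$. Each of these edges therefore starts in the set $S$ of vertices on the boundary of that face. By Proposition~\ref{P:face}, there is a finite set $W\subseteq B$ containing $x$ such that
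\[\CeffF(x\lra S\setminus W;\,G[B])\leq\eps.\]

Only finitely many edges join $W$ to $A_\infty$, so for all large $n$ they all belong to $K_n\cup\{e\}$. For such $n$, every edge of $G-K_n-e$ that leaves $B$ starts in $S\setminus W$. Let $H'$ be a finite subnetwork of $G-K_n-e$ containing $x$. By \eqref{eq:Dirichlet}, there is a $[0,1]$-valued function of energy at most $\eps$ on $H'\cap G[B]$ that is $0$ at $x$ and $1$ on $S\setminus W$. Extend it to $H'$ by giving it the value $1$ outside $B$. This adds no energy, and the extension is $1$ on $A_n\cap V(H')$. Since $H'$ was arbitrary, $\sA_n$ holds.

\medskip
Combining the two steps with Fatou's lemma, we obtain
\[
\P(x\text{ and }y\text{ are not connected in }\F)\leq\liminf_{n\to\infty}\P(e\notin\F,\ \sA_n)\leq\frac{\eps}{c(e)}.
\]
As $\eps>0$ was arbitrary, the theorem follows. \qed

\subsection{The components of the WUSF are one-ended}

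\begin{proof}[Proof of Theorem~\ref{T:dual}]
Let $G^\dagger$ be the plane dual of $G$, in which the edge crossing $e$ has conductance $1/c(e)$. It is a proper plane network whose dual is $G$, and its vertex conductances are bounded by hypothesis. By Theorem~\ref{T:main}, its FUSF is a.s.\ connected. We conclude by applying to $G^\dagger$ the duality theorem of \cite[Theorem 12.2 and Proposition 12.5]{BLPS}: for an infinite proper plane network with locally finite dual, the FUSF is a.s.\ connected exactly when all components of the WUSF of the dual are a.s.\ one-ended.
\end{proof}

\section{Two remarks}\label{S:remarks}

\begin{remark}[A criterion for general networks]
The proof of Theorem~\ref{T:main} uses planarity and the bound on $c(v)$ only to produce the set $W$ in Step 2. It therefore shows that the FUSF of an arbitrary network is a.s.\ connected under the following condition: whenever $B$ and $V\setminus B$ are both connected and $x\in B$,
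\[\inf\big\{\CeffF(x\lra\partial B\setminus W;\,G[B]):W\text{ finite},\ x\in W\big\}=0,\]
where $\partial B$ is the set of vertices of $B$ that have a neighbour outside $B$.
\end{remark}

\begin{remark}[Critical exponents]
Under stronger hypotheses, Hutchcroft and Nachmias \cite{HN} also compute tail exponents for the forests, with diameters and areas measured in the hyperbolic geometry of a circle packing. Our argument is qualitative and does not recover these estimates.
\end{remark}

\end{document}
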